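\documentclass[12pt,reqno]{amsart}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{example}[lemma]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\paa}{\partial}

\begin{document}

\title[Spectral variance and the Frobenius map]
{Variance of the spectral numbers and the Frobenius map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hertling's variance formula for quasihomogeneous singularities is
obtained by comparing two bases of one finite dimensional vector space,
without regular sequences or Poincar\'e series.
\end{abstract}

\maketitle

\section{Introduction}

Steenbrink \cite{St1} attached to an isolated hypersurface singularity
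$f:(\C^{n+1},0)\to(\C,0)$ with Milnor number $\mu$ its spectral numbers
$\alpha_1\leq\dots\leq\alpha_\mu$. We normalize them as in \cite{He},
so that they lie between $-1$ and $n$.

Suppose that $f$ is a quasihomogeneous polynomial of degree 1 for
rational weights $\deg x_i=w_i$ with $0<w_i<1$. Its Jacobi algebra
\[
A_f=\C[x_0,\dots,x_n]\Big/
\Big(\frac{\paa f}{\paa x_0},\dots,\frac{\paa f}{\paa x_n}\Big)
\]
is graded and has dimension $\mu$. If
$0=\delta_1\leq\dots\leq\delta_\mu$ are the degrees of the members of a
monomial basis of $A_f$, then \cite{St2}\cite{AGV}
\begin{equation}\label{spec}
\alpha_j=\delta_j-1+\sum_{i=0}^n w_i\ .
\end{equation}
This is the usual description of the spectrum in the quasihomogeneous
case, and it can serve here as the definition. We give a new proof of
the following result.

\begin{theorem}[Hertling \cite{He}]\label{main}
The spectral numbers of every quasihomogeneous isolated hypersurface
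singularity satisfy
\begin{equation}\label{var}
\frac1\mu\sum_{j=1}^\mu\Big(\alpha_j-\frac{n-1}{2}\Big)^2
=\frac{\alpha_\mu-\alpha_1}{12}\ .
\end{equation}
\end{theorem}

Hertling conjectured the inequality $\leq$ for all isolated hypersurface
singularities; a counterexample has recently been given in \cite{BKL1}.

The original proof of \eqref{var} works with a Frobenius manifold and
its G-function. Dimca found an elementary one (\cite{Di} Proposition
5.2, cf.\ the account in \cite{ET}). Higher moments are treated in
\cite{BH}, and the shortest version known to me is in \cite{BKL2}
(section 1.2). The elementary proof has three steps. The partial
derivatives of $f$ form a regular sequence, by the theorem that
polynomial rings are Cohen--Macaulay. This yields the Poincar\'e series
\begin{equation}\label{prod}
P(T):=\sum_{j=1}^\mu T^{\delta_j}
=\prod_{i=0}^n\frac{1-T^{1-w_i}}{1-T^{w_i}}\ .
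\end{equation}
Then the product is expanded to second order at its removable
singularity $T=1$. The algebraic substance lies in the first step,
which is quoted.

The proof below needs none of these steps. It consists of two
observations from linear algebra:

1) One can replace $\C$ by a finite field $\F_q$ without changing the
numbers $\delta_j$ (chapter 2).

2) Over $\F_q$, the quotient by the $q$-th powers of the partial
derivatives has two explicit homogeneous bases (chapter 3).

The two bases have the same list of degrees. Theorem \ref{main} is read
off from the maximum, the mean and the variance of this finite list
(chapter 4). No depth, dimension theory, generating function or limit
occurs. Besides \eqref{spec}, the only result taken from elsewhere is
Lemma \ref{field}. It concerns the coefficients of $f$ alone, and its
short proof is recalled in Remark \ref{rem} c).

The ingredients have a long history. For the method in 1) see
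\cite{Se}, and \cite{Ho} for its use in questions of
Cohen--Macaulayness. The first basis in 2) expresses the flatness of the
Frobenius map, and the dimension count behind the second one is familiar
in the theory begun by Kunz \cite{Ku}. Dinh and Ha \cite{DH} use the
first basis, together with a reduction preserving the Hilbert function,
for other purposes. Sums of independent uniform variables are a known
tool for finding the moments of products like \eqref{prod}
(e.g.\ \cite{TW} Lemma 7.1). What seems to be new is that the
comparison of the two bases, for a single $q$, already gives
\eqref{var}.

\section{Reduction to a finite field}

We write $x=(x_0,\dots,x_n)$. Degree and homogeneity always refer to the
weights $w_i$, and $0$ is homogeneous of every degree. Only finitely
many monomials have degree below a given bound.

\begin{lemma}[classical, cf.\ \cite{Ei} Theorem 4.19]\label{field}
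Every finitely generated subring of $\C$ has a ring homomorphism to a
finite field.
\end{lemma}

For a subring of $\Q$ this is just reduction modulo a prime which divides
none of the denominators of the generators.

\begin{lemma}\label{red}
There are a finite field $\F_q$ and homogeneous polynomials
$g_0,\dots,g_n\in\F_q[x]$ with $\deg g_i=1-w_i$ such that
$\F_q[x]/(g_0,\dots,g_n)$ and $A_f$ have the same dimension in each
degree.
\end{lemma}

{\bf Proof:}
The degree $\delta$ part of the Jacobi ideal is spanned by the monomial
multiples of the $\paa f/\paa x_i$ of degree $\delta$. So its dimension
is the rank of a matrix $M_\delta$ whose entries are zeros or
coefficients of the $\paa f/\paa x_i$. Apply Lemma \ref{field} to the
ring generated by these coefficients and by the inverses of the nonzero
minors of the finitely many $M_\delta$ with $\delta\leq\delta_\mu+1$.
Let $g_i$ be the image of $\paa f/\paa x_i$.

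These matrices keep their ranks, which settles the degrees
$\leq\delta_\mu+1$. In particular $(g_0,\dots,g_n)$ contains all
monomials with degree in $(\delta_\mu,\delta_\mu+1]$. Since $w_i<1$,
every monomial of higher degree is a multiple of one of them. So both
quotients vanish in the remaining degrees.
\hfill $\qed$

\section{Two bases}

Put $R=\F_q[x]$, $J=(g_0,\dots,g_n)$ and $J'=(g_0^q,\dots,g_n^q)$.
By Lemma \ref{red}, $R/J$ has a basis of monomials $b_1,\dots,b_\mu$ of
degrees $\delta_1,\dots,\delta_\mu$. Let $E=\{0,\dots,q-1\}^{n+1}$, and
write $x^e=\prod x_i^{e_i}$ and $g^e=\prod g_i^{e_i}$.

\begin{lemma}\label{bases}
Each of the two families
\[
(b_j^q\,x^e)\qquad\mbox{and}\qquad(b_j\,g^e)\ ,
\qquad 1\leq j\leq\mu,\quad e\in E,
\]
is a basis of $R/J'$ over $\F_q$.
\end{lemma}

{\bf Proof:}
Every $h\in R$ satisfies $h^q=h(x_0^q,\dots,x_n^q)$. Sorting monomials
by their exponents modulo $q$ therefore shows that
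\[
R^E\to R\ ,\qquad (h_e)_{e\in E}\mapsto\sum_{e\in E}h_e^q\,x^e\ ,
\]
is an $\F_q$-linear bijection. It turns multiplication by $g_i$ into
multiplication by $g_i^q$, so it maps $J^E$ onto $J'$. Hence the first
family is a basis of $R/J'$.

A homogeneous $h\in R$ is a linear combination of the $b_j$ plus a sum
$\sum g_ih_i$ with homogeneous $h_i$ of smaller degree. By induction on
the degree, the products $b_jg^e$ with $e\in\Z_{\geq0}^{n+1}$ span $R$.
Those with $e\notin E$ lie in $J'$. So the second family spans $R/J'$.
It has as many members as the first one, and thus it is a basis, too.
\hfill $\qed$

\bigskip
Two homogeneous bases of a graded vector space have equally many members
of each degree. So one has the equality of unordered tuples
\begin{equation}\label{key}
\Big(q\,\delta_j+\sum_{i=0}^n e_i\,w_i\Big)_{j,e}
=\Big(\delta_j+\sum_{i=0}^n e_i\,(1-w_i)\Big)_{j,e}\ .
\end{equation}

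\section{Width and variance of the spectrum}

{\bf Proof of Theorem \ref{main}:}
Let $c$, $m$ and $v$ be the maximum, the mean and the variance of
$\delta_1,\dots,\delta_\mu$. Choose $(j,e)$ uniformly from
$\{1,\dots,\mu\}\times E$. Then $\delta_j,e_0,\dots,e_n$ are independent,
and each $e_i$ has maximum $q-1$, mean $\frac{q-1}{2}$ and variance
$\frac{q^2-1}{12}$. Maxima, means and variances of independent summands
add. So \eqref{key} gives
\begin{align*}
q\,c+(q-1)\sum w_i&=c+(q-1)\sum(1-w_i)\ ,\\
q\,m+\frac{q-1}{2}\sum w_i&=m+\frac{q-1}{2}\sum(1-w_i)\ ,\\
q^2v+\frac{q^2-1}{12}\sum w_i^2&=v+\frac{q^2-1}{12}\sum(1-w_i)^2\ .
\end{align*}
The factors $q-1$ and $q^2-1$ cancel, and $(1-w_i)^2-w_i^2=1-2w_i$. Thus
\[
c=\sum_{i=0}^n(1-2w_i)\ ,\qquad m=\frac c2\ ,\qquad v=\frac{c}{12}\ .
\]
By \eqref{spec} the spectral numbers have mean
$m-1+\sum w_i=\frac{n-1}{2}$, variance $v$, and width
$\alpha_\mu-\alpha_1=c$. This is \eqref{var}.
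\hfill $\qed$

\begin{example}
For the singularity $E_7$, $f=x_0^3+x_0x_1^3$, one can take $q=2$,
$g_0=x_0^2+x_1^3$ and $g_1=x_0x_1^2$. In units of $\frac19$ the weights
are $3,2$, and the $\delta_j$ are $0,2,3,4,5,6,8$. Formula \eqref{key}
lists the same 28 sums in two ways:
\begin{align*}
&\{0,4,6,8,10,12,16\}+\{0,3\}+\{0,2\}\\
&\qquad=\{0,2,3,4,5,6,8\}+\{0,6\}+\{0,7\}\ .
\end{align*}
In these units $4v+\frac{9+4}{4}=v+\frac{36+49}{4}$, so $v=6$. The
variance of the spectrum is $\frac{6}{81}=\frac1{12}\cdot\frac89$.
\end{example}

\begin{remarks}\label{rem}
a) A reader who takes \eqref{prod} for granted can skip chapters 2 and
3. Because of $1-T^{2a}=(1-T^a)(1+T^a)$, it implies
\[
P(T^2)\prod(1+T^{w_i})=P(T)\prod(1+T^{1-w_i})\ ,
\]
which is \eqref{key} for $q=2$. The $e_i$ are then coin tosses, and the
expansion at $T=1$ is replaced by the linear equation
$4v+\frac14\sum w_i^2=v+\frac14\sum(1-w_i)^2$.

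\smallskip
b) Conversely, \eqref{prod} is a by-product of Lemma \ref{bases}.
The quotient $Q(T)$ of its two sides is a power series in a root of $T$
with constant term 1. Formula \eqref{key} says $Q(T^q)=Q(T)$, and this
forces $Q=1$.

\smallskip
c) Here is the standard proof of Lemma \ref{field}. Let $\Lambda$ be the
ring, and let $t=(t_1,\dots,t_s)$ be a maximal algebraically independent
subset of a finite set of generators. Each generator is a root of a
nonzero polynomial over $\Z[t]$. If $h\in\Z[t]$ is the product of the
leading coefficients, then $\Lambda'=\Lambda[1/h]$ is a finite module over
its subring $B=\Z[t,1/h]$. Choose $a\in\Z^s$ with $h(a)\neq0$ and a prime
$p$ not dividing $h(a)$. Let $I$ be the kernel of $B\to\F_p$,
$t\mapsto a$. The ring $\Lambda'/I\Lambda'$ is finite, and it is nonzero
by Nakayama's lemma. So it maps onto a finite field.
\end{remarks}

\end{document}
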